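\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thh}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Shock Profiles for Radiating Gases by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Coulombel and Goudon proved that weak shocks in an inviscid radiating gas
have smooth traveling wave profiles, and that weaker shocks have smoother
profiles. We give a short proof of both facts by one application of the
contraction principle. The proof covers every adiabatic constant $\gamma>1$,
and shows that a strength of order $k^{-1/2}$ is enough for a $C^{k+1}$ profile.
\end{abstract}

\section{Introduction and main results}

Consider a gas without viscosity that exchanges energy with a field of
radiation. In one space dimension, its density $\rho>0$, velocity $u$ and
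specific internal energy $e>0$ evolve according to
\begin{equation}
\label{euler}
\begin{cases}
\partial_t \rho +\partial_x (\rho u) =0 \, ,\\
\partial_t (\rho u) +\partial_x (\rho u^2+P)=0 \, ,\\
\partial_t (\rho E) +\partial_x (\rho E u +P u +q) =0 \, .
\end{cases}
\end{equation}
Here $E=e+u^2/2$, and the pressure $P$ and temperature $\theta$ are those of a
perfect gas: $P=R\rho\theta=(\gamma-1)\rho e$, with fixed constants $R>0$ and
$\gamma>1$. The radiative energy $n$ solves $n-\partial_{xx}n=\theta^4$, and the
radiative flux is $q=-\partial_x n$, that is
\begin{equation}
\label{flux}
q(t,x)=\frac12 \int_\R {\rm e}^{-|x-y|} \, {\rm sgn}(x-y) \, \theta(t,y)^4 \, dy \, .
\end{equation}
A formal derivation of the model is given in \cite[Appendix A]{LCG}.

By a \emph{shock wave} we mean a Lax $1$-shock or $3$-shock of the Euler
equations (system \eqref{euler} without $q$), with speed $\sigma$, left state
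$U_-=(\rho_-,u_-,e_-)$ and right state $U_+=(\rho_+,u_+,e_+)$. Its
\emph{strength} is the Euclidean distance $|U_+-U_-|$. A \emph{profile} for this
shock is a solution $(\rho,u,e)(x-\sigma t)$ to \eqref{euler}, \eqref{flux} with
\begin{equation}
\label{limits}
\lim_{\xi\to\pm\infty}(\rho,u,e)(\xi)=U_\pm \, .
\end{equation}
The problem is to decide whether radiation alone is enough to produce a smooth
profile. The obstacle is that the profile must pass through a point where its
differential equation degenerates.

For viscous gases, profiles go back to Gilbarg \cite{Gil}. Radiative profiles
were analyzed formally by Heaslet and Baldwin \cite{HB}, and rigorously for a
scalar model by Schochet and Tadmor \cite{ST} and by Kawashima and Nishibata
\cite{KN}. Lin, Coulombel and Goudon \cite{LCG} settled the case of weak shocks
for \eqref{euler}, \eqref{flux}, when $\gamma<(\sqrt7+1)/(\sqrt7-1)$. They trap
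two orbits of a desingularized planar system in invariant regions, glue them at
a node, and then match their derivatives by induction, with a new planar system
at each order. Lattanzio, Mascia and Serre \cite{LMS1,LMS2} extended the theory
to general hyperbolic--elliptic systems. Strong shocks, whose profiles may jump,
are treated in \cite{CGLL}, and shocks of any strength by Mascia \cite{Mas}.
The constructions of \cite{LMS1,Mas} also match two half-orbits. Recently, Cheng
and Eun \cite[Section 2.3]{CE} obtained weak profiles of any prescribed finite
regularity from geometric singular perturbation theory.

We give a direct proof of the two main theorems of \cite{LCG}, in the following
form. The first one concerns existence.

\begin{thh}
\label{exis}
Let $\gamma>1$ and fix $U_-$. There is a number $\delta>0$ such that every shock
wave with left state $U_-$ and strength at most $\delta$ has a profile of class
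$C^2$.
\end{thh}

The second one concerns regularity.

\begin{thh}
\label{smooth}
The number $\delta$ and the profiles in Theorem \ref{exis} can be chosen so
that, for every integer $k\ge1$, the profile is of class $C^{k+1}$ whenever the
strength is at most $\delta/\sqrt k$.
\end{thh}

Thus one may take $\delta_n=\delta/\sqrt{n+1}$ in \cite[Theorem 2]{LCG}. This is
the order of the thresholds found in \cite{KN} for the scalar model. That the
restriction on $\gamma$ can be dropped is already known, see
\cite{LMS2,Mas,CE}.

Our contribution is the proof. We write a first order equation for the slope of
the profile, and choose a coordinate $y\in\R$ in which it reads
$h-\mu yh'=N(h)$, with $\mu$ small and $N$ a cubic polynomial. The left-hand side
is inverted by an average of dilations, which is visibly bounded on $C^k$. One
contraction then yields the whole profile together with its regularity. No phase
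portrait, gluing, induction on $k$ or invariant manifold theorem is needed.

Several ingredients are borrowed. The reduction to a second order equation for
the velocity comes from \cite{HB,LCG}. Its normalization, and the description of
orbits as graphs over the velocity, appear in \cite{Mas}. Our fixed point
equation is of Lyapunov--Perron type, and its solution describes a slow manifold
in the sense of Fenichel \cite{Fen}, so the underlying mechanism is the one
exploited in \cite{CE}. Using a coordinate in which the motion along an invariant
manifold is linear is a familiar idea from the parameterization method
\cite{CFL}. No result of these papers is used below.

Section \ref{sec2} contains the construction and proves Theorem \ref{exis}. In
Section \ref{sec3} we read off Theorem \ref{smooth}, as well as the expansion
given in \cite[Theorem 3]{LCG}.

\section{Existence of the shock profiles}
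\label{sec2}

We start with the algebra of the jump conditions, and then reduce the problem to
one first order equation. That equation is solved in the last paragraph of the
section.

\subsection{Shock waves of the Euler equations}

Put $v=u-\sigma$ and $v_\pm=u_\pm-\sigma$. We use only two classical facts about
shock waves \cite[Chapter 18]{Smo}. First, $u_+<u_-$. Second, there are constants
$j\neq0$, $C_1$, $C_2$ such that both end states satisfy the Rankine--Hugoniot
relations
\begin{equation}
\label{RH}
\rho v=j \, ,\qquad \rho v^2+P=jC_1 \, ,\qquad
\rho v\Big(e+\frac{v^2}{2}\Big)+Pv+q=jC_2 \, ,
\end{equation}
with $q=0$. The sign of $j$ is arbitrary, so both families of shocks are treated
at once. Set
\[
a:=\frac{v_--v_+}{2}>0 \, ,\qquad \bar v:=\frac{v_-+v_+}{2} \, ,\qquad
K:=\frac{(\gamma+1)\,j}{2(\gamma-1)} \, .
\]
The number $a$ is smaller than the strength, and $v_\pm$, $\bar v$ have the sign
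of $j$.

For $v\in[v_+,v_-]$, the relations \eqref{RH} are equivalent to
\begin{equation}
\label{param}
\rho=\frac jv \, ,\qquad R\theta=(\gamma-1)e=v(C_1-v) \, ,\qquad
q=K(v-v_-)(v-v_+) \, .
\end{equation}
Indeed, the first two formulas are immediate, and then $q=j(C_2-\gamma e-v^2/2)$
is a quadratic polynomial in $v$, with leading coefficient $K$, that vanishes at
$v_\pm$. Its linear term gives $C_1=(\gamma+1)\bar v/\gamma$. In \eqref{param},
$\rho$ is positive, and so is $\theta$, being concave in $v$ and positive at
$v_\pm$.

For $v=\bar v+V$ we therefore have $R\theta=(\bar v+V)(\bar v/\gamma-V)$. Define
the polynomial
\[
f(V):=-\frac1{2K}\frac{d(\theta^4)}{dV}
=\frac{2}{KR^4}\,(\bar v+V)^3\Big(\frac{\bar v}{\gamma}-V\Big)^3
\Big(\frac{\gamma-1}{\gamma}\,\bar v+2V\Big) \, .
\]
Then $f(0)$ is a fixed positive multiple of $\bar v^7/j>0$, and we may set
\[
\eps:=\frac{a}{f(0)} \, ,\qquad
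F(s):=\frac{f(-as)}{f(0)}
=\Big(1-\frac{as}{\bar v}\Big)^3\Big(1+\frac{\gamma as}{\bar v}\Big)^3
\Big(1-\frac{2\gamma as}{(\gamma-1)\bar v}\Big) \, .
\]
At the left state, \eqref{param} reads $j=\rho_-(\bar v+a)$ and
$(\bar v+a)(\bar v-\gamma a)=\gamma R\theta_-$. Hence $|\bar v|$, $|j|$ and
$f(0)$ have positive limits as $a\to0$ with $U_-$ fixed. It follows that there
are $a_0,M>0$, depending only on $U_-$, $\gamma$ and $R$, such that
\begin{equation}
\label{small}
\eps\le Ma \qquad\text{and}\qquad \max_{z\in\C,\ |z|\le1}|F(z)-1|\le Ma
\qquad\text{if } a\le a_0 \, .
\end{equation}

\subsection{Reduction to a first order equation}

Let $s:\R\to(-1,1)$ be a $C^2$ function of $\xi=x-\sigma t$, with
$s(\pm\infty)=\pm1$. Put $v=\bar v-as$ and $u=v+\sigma$, and define $\rho$, $e$,
$\theta$, $q$ by \eqref{param}. Then \eqref{limits} holds. System \eqref{euler}
holds too, because it says precisely that the three fluxes in \eqref{RH} do not
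depend on $\xi$. Only \eqref{flux} is left to check.

The integral in \eqref{flux} is a bounded $C^2$ solution to $q''-q=(\theta^4)'$.
It is the only one, since no nonzero combination of ${\rm e}^{\pm\xi}$ is bounded.
Now $q=Ka^2(s^2-1)$ is bounded, and $(\theta^4)'=2Kaf(-as)\,s'$. So we have a
profile provided that
\begin{equation}
\label{second}
\eps\,(ss')'+\frac{\eps}{2}\,(1-s^2)=F(s)\,s' \, .
\end{equation}
We look for $s$ as a solution to
\begin{equation}
\label{slope}
s'=\frac{\eps\,(1-s^2)}{2\,g(s)} \, ,
\end{equation}
where $g\in C^1(-1,1)$ is a positive function to be found. With
$\mu:=\eps^2/2$, the left-hand side of \eqref{second} becomes
\[
\left[\mu\,\frac{d}{ds}\Big(\frac{s(1-s^2)}{g(s)}\Big)+g(s)\right]s' \, .
\]
We need the bracket to equal $F(s)$. After multiplication by $g^2$, this condition is
\begin{equation}
\label{abel}
\mu\,s(1-s^2)\,\frac{dg}{ds}=g^2\,(g-F)+\mu\,(1-3s^2)\,g \, ,\qquad -1<s<1 \, .
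\end{equation}

\subsection{Existence of a connecting orbit}

All the analysis is contained in the next statement.

\begin{prop}
\label{key}
Let $\mu>0$, and let $F$ be a real polynomial such that
\begin{equation}
\label{hyp}
4\mu+\max_{z\in\C,\ |z|\le1}|F(z)-1|\le\frac1{200} \, .
\end{equation}
Then \eqref{abel} has a solution $g\in C^1(-1,1)$ with $|g-1|\le1/20$, which is
of class $C^k$ for every integer $k\ge1$ such that $k\mu\le1/2$.
\end{prop}

Let us first deduce Theorem \ref{exis}. Choose $\delta\in(0,a_0]$ with
\begin{equation}
\label{delta}
2M^2\delta^2+M\delta\le\frac1{200} \, .
\end{equation}
If the strength is at most $\delta$, then $a\le\delta$, and \eqref{hyp} follows
from \eqref{small}. With $g$ given by Proposition \ref{key}, set
\begin{equation}
\label{Xi}
\Xi(s):=\frac2\eps\int_0^s\frac{g(r)}{1-r^2}\,dr \, .
\end{equation}
Since $g\ge19/20$, the integral diverges at $s=\pm1$, and $\Xi$ is an increasing
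$C^2$ diffeomorphism from $(-1,1)$ onto $\R$. Its inverse $s(\xi)$ is of class
$C^2$, tends to $\pm1$ at $\pm\infty$, and solves \eqref{slope}, hence
\eqref{second}. By the previous paragraph it defines a $C^2$ profile, which
proves Theorem \ref{exis}.

\subsection{Proof of Proposition \ref{key}}

Fix an integer $k\ge1$ with $k\mu\le1/2$. By \eqref{hyp}, $k=1$ is allowed.

\medskip
\underline{Step 1}: a change of variable. The function $S(y):=y/\sqrt{1+y^2}$ is
a smooth diffeomorphism from $\R$ onto $(-1,1)$, and $yS'=S(1-S^2)$. Thus the
substitution $s=S(y)$ turns $s(1-s^2)\,d/ds$ into $y\,d/dy$. Writing
$g(S(y))=1+h(y)$, we find that \eqref{abel} is equivalent to
\begin{equation}
\label{eqh}
h-\mu yh'=N(h):=-2h^2-h^3+A\,(1+h)^2+B\,(1+h) \, ,\qquad y\in\R \, ,
\end{equation}
where $A:=F(S)-1$ and $B:=\mu\,(3S^2-1)$.

\medskip
\underline{Step 2}: the space. Let $X_k$ be the Banach space of real $C^k$
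functions on $\R$ for which
\[
\|h\|:=\sum_{i=0}^k\frac{1}{4^i\,i!}\,\sup_\R|h^{(i)}|<\infty \, .
\]
Leibniz' formula gives $\|h_1h_2\|\le\|h_1\|\,\|h_2\|$. The function $S$ is
holomorphic for $|{\rm Im}\,y|<1$. For $|{\rm Im}\,y|\le1/2$ we have $|S(y)|\le1$,
because
\[
|1+y^2|\ge1+({\rm Re}\,y)^2-({\rm Im}\,y)^2\ge|y|^2 \, .
\]
If $p$ is a real polynomial, Cauchy's inequalities on discs of radius $1/2$
therefore give $|(p\circ S)^{(i)}|\le2^i\,i!\,\max_{|z|\le1}|p(z)|$ on $\R$, so
that $\|p\circ S\|\le2\max_{|z|\le1}|p(z)|$. In view of \eqref{hyp},
\begin{equation}
\label{AB}
\|A\|+\|B\|\le\frac1{100} \, .
\end{equation}

\medskip
\underline{Step 3}: the linear equation. For $\varphi\in X_k$, define
\[
L\varphi\,(y):=\int_0^\infty{\rm e}^{-\tau}\,\varphi({\rm e}^{\mu\tau}y)\,d\tau \, .
\]
For $0\le i\le k$ we have $1-i\mu\ge1/2$, so we can differentiate under the
integral:
\[
(L\varphi)^{(i)}(y)=\int_0^\infty{\rm e}^{-(1-i\mu)\tau}\,
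\varphi^{(i)}({\rm e}^{\mu\tau}y)\,d\tau \, .
\]
Hence $L\varphi\in X_k$ and $\|L\varphi\|\le2\|\varphi\|$. Moreover, for all
$y\in\R$,
\[
L\varphi\,(y)-\mu y\,(L\varphi)'(y)
=-\int_0^\infty\frac{\partial}{\partial\tau}
\Big({\rm e}^{-\tau}\varphi({\rm e}^{\mu\tau}y)\Big)\,d\tau=\varphi(y) \, .
\]
Consequently, any fixed point of $h\mapsto LN(h)$ in $X_k$ solves \eqref{eqh}.

\medskip
\underline{Step 4}: the contraction. Let ${\mathcal B}_k$ be the closed ball of
radius $r=1/20$ centered at $0$ in $X_k$. By \eqref{AB}, we have
$\|N(0)\|\le1/100$, and $N$ is Lipschitz on ${\mathcal B}_k$ with constant at most
\[
4r+3r^2+2(1+r)\|A\|+\|B\|\le0.2+0.0075+0.021<\frac14 \, .
\]
So $LN$ is $\frac12$-Lipschitz on ${\mathcal B}_k$, where it satisfies
$\|LN(h)\|\le1/50+r/2<r$. It thus has a unique fixed point $h\in{\mathcal B}_k$.
Since ${\mathcal B}_k\subset{\mathcal B}_1$, this fixed point is the same for all
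admissible $k$. The function $g:=1+h\circ S^{-1}$ has all the required
properties. \qed

\section{Higher regularity of the shock profiles}
\label{sec3}

\begin{proof}[Proof of Theorem \ref{smooth}]
Keep the number $\delta$ and the profile of Section \ref{sec2}, and let the
strength be at most $\delta/\sqrt k$. By \eqref{small} and \eqref{delta},
\begin{equation}
\label{kmu}
k\mu\le\frac{M^2\delta^2}{2}\le\frac1{800} \, .
\end{equation}
Proposition \ref{key} shows that $g$ is of class $C^k$. Then the diffeomorphism
$\Xi$ in \eqref{Xi} is of class $C^{k+1}$, and so are its inverse $s$ and, by
\eqref{param}, the profile $(\rho,u,e)$.
\end{proof}

In \cite{LCG}, regularity is proved together with an expansion at the degenerate
point $\xi=0$. Here the expansion is a consequence of Taylor's formula. Write
$\hat v:=v-\bar v=-as$ and $f_i:=f^{(i)}(0)/i!$.

\begin{thh}
\label{expansion}
If the strength is at most $\delta/\sqrt k$, then
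$\hat v'=\sum_{m=0}^kw_m\,\hat v^m+o(\hat v^k)$ as $\xi\to0$. The coefficients are
determined by $w_0=\big(-f_0+\sqrt{f_0^2-2a^2}\,\big)/2$ and, for $1\le m\le k$, by
\[
\big(f_0+(m+2)\,w_0\big)\,w_m=\frac12\,{\bf 1}_{\{m=2\}}
-\sum_{i=1}^mf_i\,w_{m-i}-\sum_{i=1}^{m-1}(i+1)\,w_i\,w_{m-i} \, .
\]
\end{thh}

\begin{proof}
By \eqref{slope} and \eqref{second}, we have $\hat v'=W(\hat v)$, where
\[
W(V):=\frac{V^2-a^2}{2f_0\,g(-V/a)} \qquad\text{solves}\qquad
W\,\Big(W+V\,\frac{dW}{dV}\Big)+f\,W=\frac{V^2-a^2}{2} \, .
\]
As $W$ is of class $C^k$, we can write $W=\sum_{m\le k}w_mV^m+o(V^k)$ and
$V\,dW/dV=\sum_{m\le k}m\,w_mV^m+o(V^k)$. Comparing powers of $V$ gives
$w_0^2+f_0w_0+a^2/2=0$ and the stated recursion. Finally $w_0=-\mu f_0/g(0)$, so
\eqref{kmu} implies $f_0+(m+2)w_0>0$ for $0\le m\le k$. For $m=0$ this identifies
$w_0$ as the larger root, and for $m\ge1$ it shows that the recursion determines
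$w_m$.
\end{proof}

\begin{thebibliography}{CGLL12}

\bibitem[CFL03]{CFL}
X.~Cabr\'e, E.~Fontich, and R.~de~la Llave.
The parameterization method for invariant manifolds I: manifolds associated to
non-resonant subspaces.
{\em Indiana Univ. Math. J.}, 52:283--328, 2003.

\bibitem[CE26]{CE}
J.~Cheng and N.~Eun.
Long-time behavior towards generic Riemann solutions for radiative Euler
equations.
arXiv:2610.41106, 2026.

\bibitem[CGLL12]{CGLL}
J.-F. Coulombel, T.~Goudon, P.~Lafitte, and C.~Lin.
Analysis of large amplitude shock profiles for non-equilibrium radiative
hydrodynamics: formation of Zeldovich spikes.
{\em Shock Waves}, 22:181--197, 2012.

\bibitem[Fen79]{Fen}
N.~Fenichel.
Geometric singular perturbation theory for ordinary differential equations.
{\em J. Differential Equations}, 31:53--98, 1979.

\bibitem[Gil51]{Gil}
D.~Gilbarg.
The existence and limit behavior of the one-dimensional shock layer.
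{\em Amer. J. Math.}, 73:256--274, 1951.

\bibitem[HB63]{HB}
M.~A. Heaslet and B.~S. Baldwin.
Predictions of the structure of radiation-resisted shock waves.
{\em Phys. Fluids}, 6:781--791, 1963.

\bibitem[KN99]{KN}
S.~Kawashima and S.~Nishibata.
Shock waves for a model system of the radiating gas.
{\em SIAM J. Math. Anal.}, 30:95--117, 1999.

\bibitem[LMS07]{LMS1}
C.~Lattanzio, C.~Mascia, and D.~Serre.
Shock waves for radiative hyperbolic--elliptic systems.
{\em Indiana Univ. Math. J.}, 56:2601--2640, 2007. arXiv:math/0606354.

\bibitem[LMS08]{LMS2}
C.~Lattanzio, C.~Mascia, and D.~Serre.
Nonlinear hyperbolic--elliptic coupled systems arising in radiation dynamics.
In {\em Hyperbolic Problems: Theory, Numerics, Applications}, pages 661--669.
Springer, 2008.

\bibitem[LCG06]{LCG}
C.~Lin, J.-F. Coulombel, and T.~Goudon.
Shock profiles for non-equilibrium radiating gases.
{\em Physica D}, 218:83--94, 2006. arXiv:math/0603029.

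\bibitem[Mas13]{Mas}
C.~Mascia.
Small, medium and large shock waves for radiative Euler equations.
{\em Physica D}, 245:46--56, 2013. arXiv:1202.2815.

\bibitem[ST92]{ST}
S.~Schochet and E.~Tadmor.
The regularized Chapman--Enskog expansion for scalar conservation laws.
{\em Arch. Rational Mech. Anal.}, 119:95--107, 1992.

\bibitem[Smo94]{Smo}
J.~Smoller.
{\em Shock Waves and Reaction--Diffusion Equations}.
Springer, second edition, 1994.

\end{thebibliography}

\end{document}
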